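\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,xcolor,tcolorbox}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtcolorbox{result}{colback=red!8,colframe=white}

\newcommand{\zo}{\{0,1\}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\DEQ}{\mathsf{D}^{\textsc{Eq}}}
\newcommand{\NDEQ}{\mathsf{ND}^{\textsc{Eq}}}
\newcommand{\Outer}{\textnormal{\textsc{Outer}}}
\newcommand{\rkone}{\textnormal{\textsc{RankOne}}}

\title{Outer Products Separate Equality from\\ Constant-Cost Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

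\begin{abstract}\noindent
We give a short, self-contained proof of the theorem of G\"o\"os, Harms, and
Riazanov ({\footnotesize RANDOM 2025}) that some $n$-bit communication problem
has constant randomized cost and deterministic \textsc{Equality} oracle cost
$\Theta(\sqrt n)$. The problem is to check that the sum of the players' matrices
is the outer product of their vectors. Its communication matrix has no
$2\times 2$ block of ones, and the lower bound follows by counting ones, one
query at a time. The same count applies to non-deterministic protocols and to the
\textsc{RankOne} problem of the original proof.
\end{abstract}

\section{Introduction}

In this paper we give an elementary reason why randomized communication can do
more than test strings for equality. Let $\R(F)$ be the number of bits Alice and
Bob need to compute $F$ with public coins and error $1/3$. Let $\DEQ(F)$ be the
number of queries they need if they have no coins, but have an oracle that takes
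one string from each of them and announces whether the two are the same.

Call a boolean matrix \emph{$C_4$-free} if it has no all-1 submatrix with two rows
and two columns. Two familiar $C_4$-free problems behave very differently:

\begin{example}[Forest Adjacency]
The players hold vertices of a rooted forest and want to know if they are
adjacent. Two queries suffice, each comparing one vertex with the parent of the
other. The randomized cost is therefore constant too. This matrix is sparse: an
average row has fewer than two ones.
\end{example}

\begin{example}[Point--Line Incidence]
The players hold a point and a line, given by $n$-bit integers, and want to know
if the point is on the line. Rows can now have exponentially many ones, and
$\DEQ=\Theta(n)$ \cite{CHHS23,CHHNPS25}. However, the randomized cost is no longer
constant: it is $\Theta(\log n)$ \cite{CLV19,GHRS26}.
\end{example}

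Is there a simple $C_4$-free problem with many ones per row \emph{and} constant
randomized cost? There is: keep the equation of a line, but multiply the slope and
the abscissa as an outer product of bit vectors. This gives a new proof of the
main theorem of \cite{GHR25}.

\begin{result}
\begin{theorem}[\cite{GHR25}]\label{thm:main}
There is a family of functions $F\colon\zo^n\times\zo^n\to\zo$ such that
\[
\R(F)=O(1)\qquad\text{and}\qquad \DEQ(F)=\Theta(\sqrt n).
\]
\end{theorem}
\end{result}

\paragraph*{The original proofs.}
G\"o\"os, Harms, and Riazanov use the problem $\rkone$, taken from Sherstov and
Storozhenko \cite{SS24}: does the sum of two matrices over $\bF_2$ have rank at
most one? They prove the lower bound twice. The first proof passes to the
$\gamma_2$-norm, applies H\"older's inequality, and counts by cases the triples of
rank-one matrices whose sum has rank one. The second passes to covers by blocky
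matrices and bounds the all-1 rectangles by an entropy argument. Both must contend
with the exponentially large all-1 rectangles of $\rkone$. Our problem is a
submatrix of $\rkone$ in which every all-1 rectangle has a single row or a single
column, and none of these steps is needed.

\paragraph*{The linear separation.}
Goh and Hatami \cite{GH26} have since obtained the stronger, optimal separation of
$O(1)$ versus $\Omega(n)$, which we do not match. They use incidences between
points and lines over algebraic integers. Their construction rests on Martinet's
deep theorem on number fields of small discriminant \cite{Mar78}, and their lower
bound rests on a theorem of Balla, Hambardzumyan, and Tomon \cite{BHT25} about the
$\gamma_2$-norm of $C_4$-free matrices.

\subsection*{One Proof with Three Corollaries}

Sections \ref{sec:problem} and \ref{sec:proof} contain the whole proof of
Theorem~\ref{thm:main} and use no outside results. Our contribution is the choice
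of problem, together with a direct induction showing that one query can at most
triple the number of ones in a $C_4$-free matrix, in the sense of
Lemma~\ref{lem:sparse}.

\paragraph*{Sources of the ideas.}
The randomized protocol is the outer-product test of \cite{ALMSS98}, a form of
Freivalds' check \cite{Fre79}; a similar bilinear sketch is used for $\rkone$ in
\cite{GHR25}. Deriving $\DEQ$ lower bounds from $C_4$-freeness is the approach of
\cite{BHT25,GH26}. Indeed, up to constants, the \emph{statement} of
Lemma~\ref{lem:sparse} follows from \cite{BHT25} and the $\gamma_2$ bound of
\cite{HHH23}, as explained in \cite[Section~3]{GH26}. Our proof of it merges two
ideas found in \cite{GHR25}: charging the ones of a rectangle to its rows and
columns (see also \cite{CLV19}), and covering the unequal pairs with random
rectangles.

\paragraph*{Further results.}
In Section~\ref{sec:consequences} we recover three more results of \cite{GHR25},
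each in a few lines:
\begin{itemize}
\item The lower bound holds for non-deterministic protocols
(Corollary~\ref{cor:nd}).
\item It holds for $\rkone$ itself, which is an XOR function
(Corollary~\ref{cor:rankone}).
\item An $n$-bit function can have constant approximate spectral norm and constant
randomized parity decision tree size, while the exact versions are
$2^{\Omega(\sqrt n)}$ (Corollary~\ref{cor:spectral}).
\end{itemize}
Their lower bound for \textsc{$k$-Hamming Distance} oracles uses
Theorem~\ref{thm:main} as a black box, so it carries over unchanged.

\section{The Problem}\label{sec:problem}

Vectors are columns, and all vector and matrix arithmetic is over $\bF_2$. Alice
holds a vector $x\in\bF_2^k$ and a matrix $X\in\bF_2^{k\times k}$. Bob holds
$y\in\bF_2^k$ and $Y\in\bF_2^{k\times k}$. Define
\[
\Outer_k\big((x,X),(y,Y)\big):=
\begin{cases}
1&\text{if } X+Y=xy^T,\\
0&\text{otherwise.}
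\end{cases}
\]
One can read this as asking whether Alice's point $(x,X)$ lies on Bob's line, which
has slope $y$ and intercept $Y$.

\begin{theorem}\label{thm:rand}
$\R(\Outer_k)\le 9$ for every $k$.
\end{theorem}
\begin{proof}
The players must decide whether $E:=X+Y+xy^T$ is zero. They draw independent uniform
$\bm r,\bm s\in\bF_2^k$ from the public coins. Alice sends the two bits
$\bm r^TX\bm s$ and $\bm r^Tx$, and Bob computes
\[
\bm r^TE\bm s=\bm r^TX\bm s+\bm r^TY\bm s+(\bm r^Tx)(y^T\bm s).
\]
If $E=0$, this bit is $0$. If $E\ne0$, then $E\bm s\neq0$ with probability at least
$1/2$, and given this, the bit is $1$ with probability $1/2$. The players run the
test four times, and Bob announces $1$ if all four results are $0$. The error is at
most $(3/4)^4<1/3$.
\end{proof}

Given $n\ge2$, take the largest $k$ with $k^2+k\le n$, and let $F$ apply $\Outer_k$
to the first $k^2+k$ bits of each input. Then $k=\Theta(\sqrt n)$, and the ignored
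bits affect neither $\R$ nor $\DEQ$. Theorem~\ref{thm:main} thus reduces to
\begin{equation}\label{eq:goal}
\DEQ(\Outer_k)=\Theta(k).
\end{equation}
Formally, an \textsc{Equality} oracle protocol on inputs $(u,v)$ is a binary
decision tree with outputs at the leaves. Each inner node has its own string-valued
functions $a,b$ and asks ``is $a(u)=b(v)$?''. The cost is the depth. A player can
send a bit with one query, by comparing it with the constant $1$.

\begin{proposition}\label{prop:upper}
$\DEQ(\Outer_k)\le k+1$.
\end{proposition}
\begin{proof}
Alice sends the $k$ bits of $x$. One more query compares $X$ with $Y+xy^T$.
\end{proof}

\section{Combinatorial Proof}\label{sec:proof}

Write $|M|$ for the number of ones in a boolean matrix $M$.

\begin{lemma}\label{lem:sparse}
If $M\in\zo^{U\times V}$ is $C_4$-free and $\DEQ(M)\le d$, then
$|M|\le 3^d\,(|U|+|V|)$.
\end{lemma}
\begin{proof}
We use induction on $d$. If the protocol makes no query, then $M$ is constant.
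Being $C_4$-free, it has no ones, or a single row, or a single column, so
$|M|\le|U|+|V|$.

Otherwise, let the first query be ``is $a(u)=b(v)$?'' and put
$K:=3^{d-1}(|U|+|V|)$. On a rectangle $U'\times V'$ where this query has a fixed
answer, the query can be skipped. By induction, such a rectangle contains at most
$3^{d-1}(|U'|+|V'|)$ ones. Hence any collection of such rectangles, no two of which
share a row or a column, contains at most $K$ ones in total. We apply this twice.
\begin{itemize}
\item \emph{Ones with $a(u)=b(v)$.} These lie in the rectangles
$a^{-1}(z)\times b^{-1}(z)$, one for each string $z$. The answer on each is
``yes'', and they share no rows or columns. So there are at most $K$ such ones.

\item \emph{Ones with $a(u)\ne b(v)$.} Color each string red or blue, independently
and uniformly. Give row $u$ the color of $a(u)$ and column $v$ the color of $b(v)$.
For each of these ones, its row and column get different colors with probability
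$1/2$. So, for some coloring, at least half of them lie in the two rectangles
\[
(\text{red rows})\times(\text{blue columns})
\qquad\text{and}\qquad
(\text{blue rows})\times(\text{red columns}).
\]
The answer on both is ``no'', and they share no rows or columns. So there are at
most $2K$ such ones.
\end{itemize}
Altogether $|M|\le 3K=3^d(|U|+|V|)$.
\end{proof}

The next theorem, with Proposition~\ref{prop:upper}, gives \eqref{eq:goal} and
completes the proof of Theorem~\ref{thm:main}.

\begin{result}
\begin{theorem}\label{thm:lower}
$\Outer_k$ is $C_4$-free and has $2^k$ ones in every row. Consequently,
\[
\DEQ(\Outer_k)\ge (k-1)/\log_2 3 .
\]
\end{theorem}
\end{result}
\begin{proof}
In row $(x,X)$, each of the $2^k$ vectors $y$ has exactly one $Y$ with $X+Y=xy^T$.

Suppose that rows $(x,X),(x',X')$ and columns $(y,Y),(y',Y')$ meet in four ones. Add
the four equations. Each of $X,X',Y,Y'$ appears twice and cancels, leaving
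\[
0=(x+x')(y+y')^T .
\]
So $x=x'$ or $y=y'$. In the first case $X=Y+xy^T=X'$, and the two rows are the same.
In the second case $Y=X+xy^T=Y'$, and the two columns are the same. Thus $\Outer_k$
is $C_4$-free.

The matrix is $N\times N$ with $N=2^{k^2+k}$. For $d=\DEQ(\Outer_k)$,
Lemma~\ref{lem:sparse} gives $2^kN\le 3^d\cdot 2N$, that is, $3^d\ge2^{k-1}$.
\end{proof}

\section{Consequences}\label{sec:consequences}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Non-Deterministic Lower Bounds}

The non-deterministic cost $\NDEQ(M)$ is the least $m+d$ such that $M$ is the
entrywise OR of $2^m$ matrices $M_i$, each with $\DEQ(M_i)\le d$. Taking $m=0$ shows
that $\NDEQ\le\DEQ$.

\begin{result}
\begin{corollary}\label{cor:nd}
$\NDEQ(\Outer_k)\ge (k-1)/\log_2 3$.
\end{corollary}
\end{result}
\begin{proof}
The ones of each $M_i$ are ones of $\Outer_k$, so each $M_i$ is $C_4$-free.
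Lemma~\ref{lem:sparse} gives $2^kN\le\sum_i|M_i|\le 2^m3^d\cdot2N$, and so
$3^{m+d}\ge2^{k-1}$.
\end{proof}

\subsection{The Rank-One Problem}

For $A,B\in\bF_2^{k\times k}$, let $\rkone_k(A,B)=1$ if and only if $A+B$ has rank at
most one.

\begin{result}
\begin{corollary}\label{cor:rankone}
$\DEQ(\rkone_{k+1})\ge\NDEQ(\rkone_{k+1})\ge (k-1)/\log_2 3$.
\end{corollary}
\end{result}
\begin{proof}
The matrix
\[
\begin{pmatrix}1&0\\ x&X\end{pmatrix}+\begin{pmatrix}0&y^T\\ 0&Y\end{pmatrix}
=\begin{pmatrix}1&y^T\\ x&X+Y\end{pmatrix}
\]
has rank at most one exactly when, for each $i$, its row $i+1$ is $x_i$ times its
first row. This says that $X+Y=xy^T$. So $\Outer_k$ is a submatrix of
$\rkone_{k+1}$, and Corollary~\ref{cor:nd} applies.
\end{proof}

\subsection{Parity Decision Trees and the Spectral Norm}

The spectral norm $\|\hat f\|_1$ of $f\colon\bF_2^n\to\mathbb R$ is the sum of the
absolute values of its Fourier coefficients
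$\hat f(w)=2^{-n}\sum_z f(z)(-1)^{w^Tz}$. The approximate spectral norm is the
infimum of $\|\hat g\|_1$ over all $g$ with $\|f-g\|_\infty<1/3$. A parity decision
tree queries $\bF_2$-linear functions of its input, and its size is its number of
leaves. Here we use the outer-product equation again, with a direct calculation in
place of Lemma~\ref{lem:sparse}.

\begin{result}
\begin{corollary}\label{cor:spectral}
Define $f$ on $k^2+2k$ bits by $f(x,y,Z)=1$ if $Z=xy^T$, and $f(x,y,Z)=0$ otherwise.
Its randomized parity decision tree size and approximate spectral norm are $O(1)$.
Its deterministic parity decision tree size and spectral norm are at least
$2^{k-2}$.
\end{corollary}
\end{result}
\begin{proof}
A tree of size $L$ computes a sum of at most $L$ indicators of affine subspaces, each
of spectral norm $1$. So it computes a function of spectral norm at most $L$.

The test in Theorem~\ref{thm:rand}, applied to $E=Z+xy^T$, reads the three parities
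$\bm r^TZ\bm s$, $\bm r^Tx$, and $y^T\bm s$. Four rounds give a randomized tree of
depth $12$ and error below $1/3$. Its acceptance probability approximates $f$ and, by
convexity, has spectral norm at most $2^{12}$.

It remains to show that $\|\hat f\|_1\ge2^{k-2}$. For $\alpha,\beta\in\bF_2^k$ and
$\Gamma\in\bF_2^{k\times k}$,
\[
\hat f(\alpha,\beta,\Gamma)
=2^{-k^2-2k}\sum_{y}(-1)^{\beta^Ty}\sum_x(-1)^{x^T(\alpha+\Gamma y)} .
\]
If $\Gamma$ is invertible, only $y=\Gamma^{-1}\alpha$ contributes, and the double sum
is $\pm2^k$. The fraction of invertible $\Gamma$ is
$\prod_{i=1}^k(1-2^{-i})\ge\frac12\big(1-\sum_{i\ge2}2^{-i}\big)=\frac14$. Summing over
all $2^{k^2+2k}$ coefficients gives $\|\hat f\|_1\ge 2^k/4$.
\end{proof}

\end{document}
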